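\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\mad}{mad}

\title{Sharp bounds for defective DP-colorings of sparse simple graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_{DP}(i,j,n)$ be the least number of edges in an $n$-vertex simple graph that is critical for $(i,j)$-defective DP-coloring. We determine $g_{DP}(i,j,n)$ for all large $n$ when $1\le i<j$ and when $i=j\ge3$. This includes every pair $(i,j)$ for which no sharp bound was known. For $k\ge3$ colors with defects $d_1\ge 2k-1$ and $d_2,\dots,d_k\ge d_1+2$, we show that the exact threshold on the maximum average degree is $2k-2/(d_1+1)$. It follows that for each fixed $k\ge2$ the threshold for $d$-defective $k$-choosability is $2k-2/d+O(d^{-2})$.
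\end{abstract}

\maketitle

\section{Introduction}

\subsection{Defective Coloring}
Graphs are finite and simple unless we call them multigraphs. A \emph{$(d_1,\dots,d_k)$-defective coloring} gives the vertices colors $1,\dots,k$ so that a vertex of color $\alpha$ has at most $d_\alpha$ neighbors of its own color. A basic question is how small the \emph{maximum average degree} $\mad(G)=\max_{H\subseteq G}2|E(H)|/|V(H)|$ can be for a graph $G$ with no such coloring. Some exact answers for two colors appear in~\cite{BK14,BKY13}. Recently Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP} proved that a graph with $\mad(G)<m_1+\dots+m_k$, where all $m_\alpha>0$, splits into $k$ induced subgraphs of maximum average degrees less than $m_1,\dots,m_k$. This yields a $(d_1,\dots,d_k)$-defective coloring whenever $\mad(G)<\sum_\alpha\frac{2d_\alpha+2}{d_\alpha+2}$.

\subsection{Defective List Coloring}
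A graph is \emph{$d$-defective $k$-choosable} if, from any lists of $k$ colors at its vertices, it can be colored so that each vertex shares its color with at most $d$ neighbors. Let $M(d,k)$ be the supremum of the numbers $m$ such that all graphs with $\mad(G)<m$ have this property. The first bound below is due to Hendrey and Wood. Its case $k=2$ and the second bound are due to Havet and Sereni.

\medskip
\noindent{\bf Theorem A} (\cite{HS06,HW19}){\bf.} {\em $M(d,k)\ge 2k-\frac{2k}{d+2}$, and $M(d,2)\le4-\frac{2d+4}{d^2+2d+2}$.}

\subsection{Defective DP-Coloring}
DP-coloring was introduced by Dvo\v r\'ak and Postle~\cite{DP18} and extended to multigraphs in~\cite{BKP}.

\begin{defn}
A \emph{$k$-fold cover} of a multigraph $G$ consists of a list $L(v)$ of $k$ colors, numbered $1,\dots,k$, for each vertex $v$, and a perfect matching between $L(u)$ and $L(v)$ for each edge $uv$. Given colors $\phi(v)\in L(v)$, an edge $uv$ is a \emph{conflict} if its matching joins $\phi(u)$ to $\phi(v)$. We call $G$ \emph{$(d_1,\dots,d_k)$-colorable} if for every $k$-fold cover the colors can be chosen so that each vertex whose color has number $\alpha$ lies on at most $d_\alpha$ conflicts.
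\end{defn}

Color number $1$ is \emph{poor} and the others are \emph{rich}. Matching equal colors, and completing the matchings arbitrarily, shows that a $(d,\dots,d)$-colorable graph is $d$-defective $k$-choosable.

For $i\le j$, an \emph{$(i,j)$-critical} multigraph is a minimal multigraph, under taking subgraphs, that is not $(i,j)$-colorable. Let $f_{DP}(i,j,n)$ and $g_{DP}(i,j,n)$ be the least numbers of edges in an $(i,j)$-critical multigraph and in an $(i,j)$-critical simple graph on $n$ vertices. Jing, Kostochka, Ma, Sittitrai and Xu proved the following.

\medskip
\noindent{\bf Theorem B} (\cite{JKMSX}){\bf.} {\em Each of the bounds
\[
f_{DP}(i,j,n)\ge
\begin{cases}
n+j, & i=0,\ j\ge1,\\
\frac{(2i+1)n+j-2i}{i+1}, & i\ge1,\ j\ge2i+1,\\
\frac{2jn+2}{j+1}, & i+2\le j\le 2i,\\
\frac{(2i^2+4i+1)n+1}{i^2+3i+1}, & i\ge1,\ j=i+1,\\
\frac{(2i+2)n}{i+2}, & i=j\ge1
\end{cases}
\]
holds and is attained for infinitely many $n$. The first one is attained by simple graphs.}
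\medskip

For $i\ge1$ the extremal examples in~\cite{JKMSX} use parallel edges, and later work turned to simple graphs. Kostochka and Xu~\cite{KX21} found exact lower bounds for the pairs $(1,1)$ and $(2,2)$. The next result combines a theorem of Jing, Kostochka, Ma and Xu with another theorem of Kostochka and Xu.

\medskip
\noindent{\bf Theorem C} (\cite{JKMX,KX24}){\bf.} {\em If $i\ge3$ and $j\ge2i+1$, or if $i\in\{1,2\}$ and $j\ge2i$, then $g_{DP}(i,j,n)\ge\frac{(2i+1)n+j-i+1}{i+1}$, with equality for infinitely many $n$.}
\medskip

These results leave open the pair $(2,3)$ and all pairs with $3\le i\le j\le2i$.

\section{Results}

Our main theorem settles the open pairs, and gives the exact value for every large $n$.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $1\le i<j$, then
\[
g_{DP}(i,j,n)\ge\left\lceil\frac{(2i+1)n+j-i+1}{i+1}\right\rceil,
\]
with equality for every $n\ge(i+2)(4i+j+2)$.
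\item If $i\ge3$, then
\[
g_{DP}(i,i,n)\ge\left\lceil\frac{(2i^2+i+1)n+2i}{i^2+i+1}\right\rceil,
\]
with equality for every $n\ge(i+2)^3$.
\end{enumerate}
\end{theorem}

For each previously open pair, the coefficient of $n$ is strictly larger than in Theorem~B. Also, the three regimes that Theorem~B has for $1\le i<j$ merge into one. For $i=1$ we take the lower bound from Theorem~C; everything else is proved below. The method also applies to more colors.

\begin{theorem}\label{many}
Let $k\ge3$, $d_1\ge2k-1$ and $d_1+2\le d_2\le\dots\le d_k$. Every graph $G$ with $\mad(G)\le2k-\frac2{d_1+1}$ is $(d_1,\dots,d_k)$-colorable. This bound cannot be increased.
\end{theorem}

\begin{corollary}\label{choose}
If $d\ge3$, then $M(d,2)\ge4-\frac{2d+2}{d^2+d+1}$. If $k\ge3$ and $d\ge2k+1$, then
\[
2k-\frac2{d-1}\le M(d,k)\le2k-\frac2{d+1}.
\]
\end{corollary}

The lower bounds follow from Theorem~\ref{main}(2) and from Theorem~\ref{many} with defects $(d-2,d,\dots,d)$. The upper bound is in Proposition~\ref{tails}. For $k=2$, the gap in Theorem~A shrinks from order $1/d$ to less than $2/d^3$. For each fixed $k\ge 2$, its term $2k/(d+2)$ is replaced by the asymptotically correct $2/d$. We do not determine $M(d,k)$ exactly, nor the DP-threshold for $k\ge3$ outside the range of Theorem~\ref{many}.

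We use the potential method with vertex capacities, as in~\cite{JKMSX,JKMX}. The idea of treating vertices of degree two as edges whose conflicts can be oriented comes from~\cite{JKMX,KX24}. Lemma~\ref{balance} combines the switching argument of Lov\'asz~\cite{L66} with weights from the Zermelo--Bradley--Terry model~\cite{Z29,BT52}. Its case without hard edges is a DP-relative of the partition theorem of~\cite{GKKLP}.

Section~\ref{model} reduces the lower bounds to two statements about potentials. Section~\ref{prelim} contains the main lemma, and Sections~\ref{sec:uneq} and~\ref{sec:eq} prove the two statements. The constructions are in Section~\ref{constr}.

\section{A more general model}\label{model}

\begin{defn}[systems]
A \emph{system} $G$ has a finite vertex set $V$. Each vertex $v$ has a nonempty list $L(v)$ of at most $k$ colors, and each $\alpha\in L(v)$ has an integer \emph{capacity} $c_v(\alpha)$. There are two kinds of edges.
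\begin{itemize}
\item A \emph{hard edge} joins two vertices and carries a matching between their lists. It is a conflict when the chosen colors are matched. No two hard edges have the same ends.
\item A \emph{soft edge} $e$ is a nonempty set of vertices, with an integer \emph{weight} $m_e\ge0$ and a rule that decides from the colors on $e$ whether $e$ is a conflict. We require that, whenever the colors of all but one vertex of $e$ are fixed, at most $m_e$ colors of the last vertex make $e$ a conflict. Soft edges may be repeated.
\end{itemize}
Choose colors $\phi(v)\in L(v)$ and assign each soft conflict to one of its vertices. The \emph{load} of $v$ is the number of hard conflicts at $v$ plus the number of soft conflicts assigned to $v$. These choices form a \emph{coloring} if each $v$ has load at most $c_v(\phi(v))$.
\end{defn}

A graph with a cover is thus a system without soft edges. For $A\subseteq V$, let $\overline A=V\setminus A$, let $h(A)$ be the number of hard edges inside $A$, and let $m(A)$ be the total weight of the soft edges contained in $A$. For disjoint $A$ and $B$, let $h(A,B)$ count the hard edges between them. The system $G[A]$ keeps the edges contained in $A$. If $uv$ is a hard edge and $u$ is colored, then $u$ \emph{blocks} the color of $v$ matched to $\phi(u)$.

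For $k=2$, a \emph{link} is a soft edge of weight $1$ on two vertices whose conflicts are given by a perfect matching between their lists. A \emph{surplus vertex} is a vertex $v$ with two colors of positive capacity whose only edges are two hard edges $vu,vu'$ with perfect matchings. If $u$ and $u'$ block the same color, then $v$ can avoid both conflicts. Otherwise $v$ conflicts with exactly one of them, and we may choose which one. Hence
\begin{equation}\label{surplus}
\text{\em a surplus vertex with neighbors $u,u'$ is equivalent to a link $uu'$.}
\end{equation}

We extend colorings in two ways. Let $\phi$ be a coloring of $G[S]$. Suppose that some hard edges leaving $S$ are declared \emph{safe}, in such a way that $\phi$ remains a coloring when each safe edge adds $1$ to the load of its end in $S$.

The \emph{residual system} on $X=\overline S$ keeps the hard edges inside $X$. Each soft edge $e$ meeting $X$ is replaced by $e\cap X$, with the same weight and with the colors on $e\cap S$ fixed by $\phi$. For each hard edge $uv$ with $u\in S$ and $v\in X$, the color of $v$ blocked by $u$ loses one unit of capacity if $uv$ is safe, and is deleted otherwise. Every coloring of the residual system extends $\phi$ to $G$.

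The \emph{contraction} of $S$ is defined when all lists have size two and all soft edges are links. Replace $S$ by a vertex $z$ with two colors, one of which is called $\beta$. Each edge $uv$ with $u\in S$ and $v\notin S$ becomes an edge $zv$, with $\beta$ playing the role of $\phi(u)$. Safe edges become links, and the others keep their kind. If no two hard edges become parallel, the result is a system. A coloring of it extends $\phi$ to $G$ provided that $z$ has color $\beta$ and gets no load from these edges.

We will prove the following two theorems.

\begin{theorem}\label{uneq}
Let $k\ge2$ and $\delta=\min\{1,k-2\}$. Let $b\ge2k-1+\delta$ be an integer, and let $a=kb-1$, $d_1=b-1$ and $d_2,\dots,d_k\ge b+\delta$. Let $G$ be a system in which each vertex has $k$ colors, of capacities $d_1,\dots,d_k$, and each hard edge carries a perfect matching. Put
\[
\rho(A)=a|A|-b\,h(A)-m(A),\qquad \mu=a-1-\sum_\alpha d_\alpha .
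\]
If $\rho(A)\ge\mu$ for all $A\subseteq V$, then $G$ has a coloring.
\end{theorem}

Note that $\mu\le-1$. Call a system \emph{symmetric} if all lists have size two, all matchings are perfect, all soft edges are links, and the two colors of each vertex $v$ have the same capacity $c_v$. Switching the colors of all vertices turns a coloring of a symmetric system into another coloring.

\begin{theorem}\label{eq}
Let $d\ge3$ and $b=d^2+d+1$. Let $G$ be a symmetric system with $c_v\le d$ for all $v$. Put
\[
\rho(A)=\sum_{v\in A}\bigl(1+(2d+1)c_v\bigr)-b\,h(A)-(d+1)m(A).
\]
If $\rho(A)\ge1-2d$ for all $A\subseteq V$, then $G$ has a coloring.
\end{theorem}

The first assertion of Theorem~\ref{many} is immediate from Theorem~\ref{uneq}, since the bound on $\mad(G)$ says that $\rho\ge0$. For two colors, put
\begin{equation}\label{param}
(a,b,\tau)=
\begin{cases}
(2i+1,\ i+1,\ j-i+1), & i<j,\\
(2i^2+i+1,\ i^2+i+1,\ 2i), & i=j.
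\end{cases}
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
By Theorem~C we may assume $i\ge2$. Let $G$ be an $(i,j)$-critical graph, with a cover that has no coloring. In Theorem~\ref{uneq} (for $i<j$) and in Theorem~\ref{eq} (for $i=j$), the potential is $\rho(A)=a|A|-b\,h(A)$ and the hypothesis is $\rho\ge1-\tau$. So a set $S$ minimizing $\rho$ has $\rho(S)\le-\tau$. We must show that $\rho(V)\le-\tau$. Suppose not. Then $\emptyset\ne S\ne V$, and $G[S]$ has a coloring by criticality.

Contract $S$ with no safe edges. No vertex outside $S$ has two neighbors in $S$, because $a-2b<0$ and $S$ is a minimizer. So we obtain a system. If $i=j$, give $z$ capacity $0$. If $i<j$, give $z$ capacities $i$ and $j$, let $\beta$ be its rich color, and add $i+j+1$ soft edges $\{z\}$ of weight $1$. Of these, $i+1$ are conflicts when $z$ is poor, and the other $j$ when $z$ is rich.

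In both cases the new potential $\rho'$ satisfies $\rho'(\{z\})\ge1-\tau$. For $T\subseteq\overline S$ we have
\[
\rho'(T)\ge\rho(S\cup T)-\rho(S)\ge0,\qquad
\rho'(T+z)=\rho'(\{z\})+\rho(S\cup T)-\rho(S)\ge1-\tau .
\]
So the new system has a coloring. After switching all colors if necessary when $i=j$, the vertex $z$ has color $\beta$ and gets no load from the contracted edges. This colors $G$, a contradiction.
\end{proof}

\section{Preliminaries}\label{prelim}

For a system $G$, let $w(v)=\sum_{\alpha\in L(v)}c_v(\alpha)$ and
\[
\pi(A)=\sum_{v\in A}w(v)-m(A)-(k+1)h(A)-k\,h(A,\overline A).
\]

\begin{lemma}\label{balance}
Suppose that $\pi(A)\ge0$ for all $A\subsetneq V$. If $\pi(V)\ge0$, or if $\pi(V)=-1$ and some vertex $v_0$ has at least two colors, then $G$ has a coloring.
\end{lemma}

\begin{proof}
Let $w'=w$, except that $w'(v_0)=w(v_0)+1$ when $\pi(V)=-1$. The function $\pi'$ defined from $w'$ in place of $w$ is nonnegative. Let $\eta=1/(3|V|)$.

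We first split each edge among its vertices. For $y\in[0,\infty)^V$, put $p_v=\exp(-y_v)$, $p(e)=\sum_{v\in e}p_v$ and $t_{e,v}=p_v/p(e)$. Define
\[
\Theta(y)=\sum_v(w'(v)+\eta)y_v+\sum_{e\text{ soft}}m_e\log p(e)
-\sum_{e=uv\text{ hard}}\bigl(k(y_u+y_v)+(k-1)\log p(e)\bigr).
\]
Since $\log p(e)=-\min_{v\in e}y_v+O(1)$, we have
\[
\Theta(y)=\int_0^\infty\pi'(\{v:y_v>s\})\,ds+\eta\sum_vy_v+O(1),
\]
with an error bounded independently of $y$. Hence $\Theta$ attains a minimum. Fix a minimizing $y$. Then $\partial\Theta/\partial y_v\ge0$ for each $v$, that is,
\begin{equation}\label{share}
D_v:=\sum_{\text{soft }e\ni v}m_et_{e,v}+\sum_{\text{hard }e\ni v}\bigl(t_{e,v}+k(1-t_{e,v})\bigr)\le w'(v)+\eta .
\end{equation}

Now choose the colors $\phi$ to minimize
\[
\sum_{\text{conflicts }e}\frac1{p(e)}-\sum_v\frac{c_v(\phi(v))}{p_v}.
\]
Fix $v$ and let $q=|L(v)|$. Let $\ell(\alpha)$ be the sum of $t_{e,v}$ over the edges $e\ni v$ that are conflicts when $v$ is recolored with $\alpha$. By the choice of $\phi$, the color $\phi(v)$ minimizes $\ell(\alpha)-c_v(\alpha)$. Averaging over $\alpha$ gives
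\[
\ell(\phi(v))-c_v(\phi(v))\le\frac1q\Bigl(\sum_{\text{soft }e\ni v}m_et_{e,v}+\sum_{\text{hard }e\ni v}t_{e,v}-w(v)\Bigr).
\]
Let $c'(v)$ be $c_v(\phi(v))$ minus the number of hard conflicts at $v$. Counting a hard conflict as $1$ instead of $t_{e,v}$ adds $1-t_{e,v}\le\frac kq(1-t_{e,v})$. Therefore
\[
\sum_{\text{soft conflicts }e\ni v}t_{e,v}\le c'(v)+\frac{D_v-w(v)}q .
\]
By~\eqref{share}, the last term is at most $\eta$, except that at $v_0$ it is at most $\frac12+\eta$. These bounds sum to less than $1$. The shares of each edge sum to $1$, so by integrality every set $A$ contains at most $\sum_{v\in A}c'(v)$ soft conflicts. In particular $c'\ge0$. By Hall's theorem, the soft conflicts can be assigned to their vertices so that each $v$ receives at most $c'(v)$.
\end{proof}

\section{Proof of Theorem~\ref{uneq}}\label{sec:uneq}

We use induction on $|V|$. The plan is to color a set $S$ by induction, reserving some capacity for the hard edges that leave it, and to color the rest by Lemma~\ref{balance}.

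\subsection{The choice of $S$}
A \emph{payment} $x$ gives a value $x(u,v)\in\{0,\dots,k\}$ to each ordered pair of vertices joined by a hard edge. Let $x(A,B)$ be the sum of these values over $u\in A$ and $v\in B$, and let $\rho_x(A)=\rho(A)-x(A,\overline A)$. For $S\subsetneq V$, call $(S,x)$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\rho(A)-x(A,\overline S)\ge\mu$ for all $A\subseteq S$;
\item[(b)] $\rho_x(A)\ge\mu$ for all $A\supseteq S$;
\item[(c)] $S=\emptyset$ or $\rho_x(S)=\mu$.
\end{enumerate}
The pair $(\emptyset,0)$ is admissible. Choose an admissible pair with $|S|$ maximum and, subject to this, with the sum of all values of $x$ maximum. Let $X=\overline S$.

\begin{lemma}\label{paid}
If $S\subsetneq B\subsetneq V$, then $\rho_x(B)>\mu$. Moreover, $x(u,v)=k$ for every hard edge $uv$ inside $X$.
\end{lemma}

\begin{proof}
Suppose that $\rho_x(B)=\mu$. We show that $(B,x)$ is admissible, contrary to the choice of $S$. Only (a) needs a proof, and it follows from (b) if $S=\emptyset$. So let $S\ne\emptyset$, $A\subseteq B$ and $Y=\overline{A\cup S}$. Counting edges, and then using (a)--(c) and $k\le b$, we get
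\begin{align*}
\rho(A)&\ge\rho(A\cup S)+\rho(A\cap S)-\rho(S)+b\,h(S\setminus A,A\setminus S)\\
&\ge\mu+x(A\cup S,Y)+x(A\cap S,X)-x(S,X)+x(S\setminus A,A\setminus S)\\
&=\mu+x(A,Y).
\end{align*}
Since $\overline B\subseteq Y$, this proves (a) for $B$, and hence the first assertion.

If $u,v\in X$ and $x(u,v)<k$, increase $x(u,v)$ by $1$. This does not affect (a) or (c). In (b) it affects only sets strictly between $S$ and $V$, so (b) still holds. This contradicts the choice of $x$.
\end{proof}

Suppose first that $S=\emptyset$. Every vertex has $w(v)=a+(-1-\mu)\ge a$, and $b\ge k+1$. So Lemma~\ref{paid} gives $\pi(A)\ge\rho_x(A)-1-\mu$ for nonempty $A$. This is at least $0$ if $A\ne V$ and at least $-1$ if $A=V$, and Lemma~\ref{balance} colors $G$.

From now on, let $S\ne\emptyset$. For $v\in X$, let $N_v$ be the set of vertices of $S$ joined to $v$ by hard edges, and let
\[
r(v)=a-\sum_{u\in N_v}\bigl(b-x(u,v)\bigr).
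\]
By (b), (c) and Lemma~\ref{paid}, every $T\subseteq X$ satisfies
\begin{equation}\label{rel}
\sum_{v\in T}r(v)-\bigl(m(S\cup T)-m(S)\bigr)-b\,h(T)-k\,h(T,X\setminus T)=\rho_x(S\cup T)-\rho_x(S)\ge0 .
\end{equation}
In particular, $r(v)\ge0$ for all $v\in X$.

\subsection{Coloring $S$}
Fix $v\in X$. For $U\subseteq N_v$, write $x(U)=x(U,\{v\})$ and $\|U\|=x(U)+|U|$. Repeatedly remove from $N_v$ an inclusion-minimal subset $U$ with $\|U\|\ge k+1$, and call it a \emph{group}. What is left is a set $U_0$ with $\|U_0\|\le k$. By minimality, each group satisfies
\begin{equation}\label{group}
|U|\le k+1\quad\text{and}\quad\|U\|\le2k .
\end{equation}
Indeed, either $|U|=1$, or $\|U-u\|\le k$ and $\|\{u\}\|\le k$ for each $u\in U$. Put $q=k-|U_0|$, so that $0\le x(U_0)\le q$. We add the following soft edges to $G[S]$.
\begin{itemize}
\item For each group $U$, add a soft edge on $U$ of weight $k+1-|U|$. It is a conflict when the vertices of $U$ block $|U|$ distinct colors of $v$.
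\item If $x(U_0)=q\ge1$, add a soft edge on $U_0$ of weight $q$. It is a conflict when the vertices of $U_0$ block $|U_0|$ distinct rich colors of $v$.
\end{itemize}
These weights are valid because each $u\in N_v$ has exactly one hard edge to $v$. For instance, if the other vertices of a group $U$ block $|U|-1$ distinct colors, then exactly $k+1-|U|$ colors of $u$ block a new one. In both cases, the edge added on a set $U$ has weight at most $x(U)$.

Do this for all $v\in X$. The potential of a set $A\subseteq S$ drops by at most $x(A,X)$. By (a) and induction, the resulting system on $S$ has a coloring. Whenever a soft edge added for $v$ is assigned to $u$, declare the hard edge $uv$ safe. Then discard the added edges and form the residual system on $X$.

\subsection{Coloring the residual system}
\begin{lemma}\label{resid}
In the residual system, each $v\in X$ has a nonempty list, and $w(v)\ge r(v)$.
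\end{lemma}

\begin{proof}
Each group $U$ deletes at most $|U|-1$ colors of $v$ and contains at most one end of a safe edge to $v$. Indeed, either its vertices block fewer than $|U|$ colors, or exactly one of its edges to $v$ is safe. So if there are $g$ groups, then at least $k-|N_v|+g$ colors remain. Suppose that this number is not positive. By~\eqref{group},
\[
x(N_v)\le2kg+k-|N_v|\le(2k-1)g .
\]
Then $r(v)=(k-|N_v|)b-1+x(N_v)\le-gb-1+(2k-1)g<0$, a contradiction.

To bound $w(v)$ from below, we may assume that all rich colors of $v$ start with capacity exactly $b+\delta$. Process $U_0$ first. We claim that it leaves total capacity at least $qb-1+x(U_0)$.

Suppose that no soft edge was added on $U_0$. At least $q$ colors remain, which suffices if $x(U_0)=0$. Otherwise $1\le x(U_0)\le q-1$, so $k\ge3$ and $\delta=1$. Then the total capacity is at least $(b-1)+(q-1)(b+1)\ge qb-1+x(U_0)$.

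Suppose that a soft edge was added on $U_0$. Then at most $|U_0|-1$ rich colors are deleted, so at least $q$ rich colors remain. If one of the edges from $U_0$ to $v$ is safe, then the poor color remains too, and makes up for the lost unit. So the total capacity is at least $q(b+\delta)$. This is at least $qb-1+q$, because $\delta=1$ or $q=1$. The claim follows.

Each group $U$ now lowers the total by at most $(|U|-1)(b+\delta)+1$. This is at most $|U|b-x(U)$, provided that
\[
b\ge x(U)+\delta(|U|-1)+1 .
\]
If $\delta=1$, the right side is $\|U\|\le2k\le b$. If $\delta=0$, then $k=2$ and $x(U)\le2$ by~\eqref{group}, so the right side is at most $3\le b$. Thus
\[
w(v)\ge qb-1+x(U_0)-\sum_{\text{groups }U}\bigl(|U|b-x(U)\bigr)=r(v).\qedhere
\]
\end{proof}

In the residual system, the soft edges contained in $T$ have total weight $m(S\cup T)-m(S)$. Since $b\ge k+1$, Lemma~\ref{resid} and~\eqref{rel} give $\pi(T)\ge0$ for all $T\subseteq X$. By Lemma~\ref{balance} the residual system has a coloring. This proves Theorem~\ref{uneq}.

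\section{Proof of Theorem~\ref{eq}}\label{sec:eq}

Let $G$ be a counterexample with $|V|+h(V)$ minimum. The hypothesis on single vertices gives $c_v\ge0$ for all $v$. A vertex of capacity $d$ has potential $2b-(d+1)$. If it is a surplus vertex, then replacing it by a link preserves the hypothesis. So by~\eqref{surplus},
\begin{equation}\label{nosurplus}
\text{\em $G$ has no surplus vertex of capacity $d$.}
\end{equation}

For a set $P$ of hard edges, let $h_P$ count the edges of $P$ in the way that $h$ counts all hard edges, and put
\[
\rho_P(A)=\rho(A)-(2d+1)h_P(A,\overline A).
\]
Fix a maximal $P$ such that $\rho_P(A)\ge1-2d$ for all $A$. Call the edges of $P$ \emph{paid} and the other hard edges \emph{unpaid}. For $S\subsetneq V$, lower the capacity of each $u\in S$ by $h_P(\{u\},\overline S)$. Each $A\subseteq S$ then has potential at least $\rho_P(A)$. By the minimality of $G$,
\begin{equation}\label{safe}
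\text{\em for $S\subsetneq V$, some coloring of $G[S]$ lets all paid edges leaving $S$ be safe.}
\end{equation}

\subsection{Sets of low potential}
Since $d\ge3$, we have
\begin{equation}\label{budget}
b-(2d+1)\ge d+1 .
\end{equation}
Suppose that $v\notin A$ has two unpaid edges to $A$. By~\eqref{budget}, every further edge from $v$ to $A$ lowers $\rho_P(A+v)-\rho_P(A)$ by at least $d+1$. If $A+v=V$, then by~\eqref{nosurplus} there is such an edge or $c_v<d$. Hence
\begin{equation}\label{two}
\rho_P(A+v)\le
\begin{cases}
\rho_P(A)-(d+1) & \text{always},\\
\rho_P(A)-2(d+1) & \text{if }A+v=V.
\end{cases}
\end{equation}

\begin{lemma}\label{gap}
If $\emptyset\ne S\subsetneq V$ and $\rho_P(S)\le1$, then $S$ is a single vertex of capacity $0$.
\end{lemma}

\begin{proof}
Let $S$ be a largest counterexample. Suppose that some $v\notin S$ has two unpaid edges to $S$. By~\eqref{two} and the choice of $S$, we get $S+v=V$, and then $\rho(V)\le-1-2d$. So there is no such $v$.

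Color $G[S]$ by~\eqref{safe}, with exactly the paid edges leaving $S$ declared safe. Contract $S$ to a vertex $z$ of capacity $0$. The result is a symmetric system. It is smaller than $G$: this is clear if $|S|\ge2$, and if $S$ is one vertex of positive capacity, then it lies on a paid edge, which becomes a link. Sets avoiding $z$ keep their potential. For $T\subseteq\overline S$, inequality~\eqref{budget} shows that the new potential of $T+z$ is at least
\[
1+\rho_P(S\cup T)-\rho_P(S)\ge1-2d .
\]
So the contracted system has a coloring, and we may assume that $z$ has color $\beta$. This colors $G$, a contradiction.
\end{proof}

Let $Z$ be the set of vertices of capacity $0$ that lie on hard edges. By the maximality of $P$, each unpaid edge leaves some set $A$ with $\rho_P(A)\le1$. By Lemma~\ref{gap}, it has an end in $Z$. No paid edge meets $Z$, since $1-(2d+1)<1-2d$. No hard edge lies inside $Z$, since $2-b<1-2d$.

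Let $F$ be the set of vertices joined to $Z$ by hard edges, and let $R=V\setminus(Z\cup F)$. All vertices of $F$ have positive capacity. Suppose that $v\in F$ has hard edges to two vertices $z,z'\in Z$. By~\eqref{two} and Lemma~\ref{gap}, $V=\{z,z',v\}$, and then $\rho(V)\le2-2(d+1)=-2d$, which is impossible. So each vertex of $F$ lies on exactly one unpaid edge. There are therefore $|F|$ unpaid edges, and $|Z|\le|F|$.

\subsection{Counting edges}
Let $\deg'(v)$ be the number of links and paid edges at $v$. Then
\begin{equation}\label{deg}
\deg'(v)\ge2c_v+2\ \text{ for }v\in R,\qquad \deg'(v)\ge c_v+1\ge2\ \text{ for }v\in F.
\end{equation}
Indeed, if this fails at $v$, color $G-v$ by~\eqref{safe}. If $v\in R$, give $v$ a color with at most $c_v$ conflicts. If $v\in F$, give $v$ the color that avoids a conflict on its unpaid edge. In both cases, assigning the conflicting links at $v$ to $v$ colors $G$.

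Put $w_0(v)=2c_v$ for $v\in R$ and $w_0(v)=c_v$ otherwise, and define
\[
\pi_0(A)=\sum_{v\in A}w_0(v)-m(A)-3h_P(A)-2h_P(A,\overline A).
\]

\begin{lemma}\label{count}
We have $\pi_0(V)\ge-1$. If $R=\emptyset$, then $\pi_0(V)\ge0$.
\end{lemma}

\begin{proof}
Charge each unpaid edge to its end in $F$. Since $b-3d=(d-1)^2$,
\[
\rho(V)-d\,\pi_0(V)=\sum_{v\in R}(c_v+1)+|Z|+\sum_{v\in F}\bigl(1+(d+1)c_v-b\bigr)-m(V)-(d-1)^2|P| .
\]
The terms of the sum over $F$ are nonpositive. By~\eqref{deg},
\[
m(V)+|P|\ge\sum_{v\in R}(c_v+1)+|F| .
\]
Hence $d\,\pi_0(V)\ge\rho(V)\ge1-2d$, and so $\pi_0(V)\ge-1$.

If $R=\emptyset$, then $F\ne\emptyset$. Since $b\ge3(d+1)$,
\[
\rho(V)-(d+1)\pi_0(V)\le|Z|+\sum_{v\in F}(1+dc_v-b)\le|Z|-d|F|\le1-d .
\]
Thus $(d+1)\pi_0(V)\ge-d$, and so $\pi_0(V)\ge0$.
\end{proof}

\subsection{Completing the coloring}
We have $Z\ne V$ and $\pi_0(Z)\le0$. Choose $S$ with $Z\subseteq S\subsetneq V$ minimizing $\pi_0(S)$, taking $S=Z$ if possible. Color $G[S]$ by~\eqref{safe}, with exactly the paid edges leaving $S$ declared safe, and form the residual system on $X=\overline S$.

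All hard edges inside $X$ are paid. The vertices of $F\cap X$ keep one color, and those of $R\cap X$ keep both. Also $w(v)\ge w_0(v)-h_P(S,\{v\})$ for $v\in X$. Hence the function $\pi$ of the residual system satisfies
\[
\pi(T)\ge\pi_0(S\cup T)-\pi_0(S)\qquad\text{for all }T\subseteq X .
\]
By the choice of $S$, this is nonnegative for $T\ne X$. By Lemma~\ref{count}, $\pi(X)\ge-1$. If $\pi(X)=-1$, then $\pi_0(V)=-1$ and $\pi_0(S)=0$. In this case $S=Z$, and $R\ne\emptyset$ by Lemma~\ref{count}, so some vertex of $X$ has two colors. Thus Lemma~\ref{balance} colors the residual system, and hence $G$. This proves Theorem~\ref{eq}.

\section{Constructions}\label{constr}

We first take $k=2$ and $1\le i\le j$, with $a,b,\tau$ as in~\eqref{param}.

\begin{prop}\label{sharp}
For each $\ell\in\{0,\dots,b-1\}$, there are $(i,j)$-critical simple graphs with $b|E|-a|V|=\tau+\ell$ of all orders $n_\ell,n_\ell+b,n_\ell+2b,\dots$. Here $n_\ell\le(i+2)(4i+j+2)$ if $i<j$, and $n_\ell\le(i+2)^3$ if $i=j$.
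\end{prop}

Since $an_\ell\equiv-\tau-\ell\pmod b$, the numbers $n_\ell$ represent all residues modulo $b$. A graph of order $n$ in the proposition has $\lceil(an+\tau)/b\rceil$ edges. So the proposition completes the proof of Theorem~\ref{main}.

We describe each graph by a \emph{scheme} of hard edges and links, in which all vertices have capacities $i$ and $j$. Replacing every link by a path of length two gives a simple graph. By~\eqref{surplus}, this graph is critical if the scheme is connected, has no coloring for some choice of matchings, and has a coloring for every choice once any edge is deleted.

A \emph{gadget at $v$} is a connected scheme with a distinguished vertex $v$. If the corresponding graph has $n$ vertices other than $v$ and $m$ edges, then the gadget has \emph{size} $n$ and \emph{cost} $bm-an$. In particular, a link contributes $2b-a$ to the cost. Given the matchings, let $\lambda(\alpha)$ be the least load of $v$ over the colorings of the gadget in which $v$ has color $\alpha$ and its capacity is ignored. Different gadgets attached at $v$ share only $v$. The simplest flags below follow the earlier constructions in~\cite{HS06,JKMSX,JKMX}.

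\subsection{Examples of $(i,j)$-critical graphs for $1\le i<j$}
A gadget has \emph{strength} $t\ge1$ if
\begin{enumerate}
\item[(G1)] for each color $\alpha$, some choice of matchings gives $\lambda(\alpha)\ge t$;
\item[(G2)] for all matchings, both values of $\lambda$ are at most $t$, and at most one equals $t$;
\item[(G3)] once any edge is deleted, both values are at most $t-1$ for all matchings.
\end{enumerate}
A \emph{flag} is a gadget of strength $1$. The gadget with no edges, denoted $\emptyset$, has strength $0$.

Let $K$ be a gadget at $u$ of strength $t\le i+1$. Form a gadget $\Phi(K)$ at a new vertex $v$ by joining $u$ to $v$ with one hard edge and $i+1-t$ links. This adds $1-t$ to the cost and $i+2-t$ to the size.

\begin{lemma}
$\Phi(K)$ is a flag.
\end{lemma}

\begin{proof}
For (G1), let $K$ put load at least $t$ on $u$ when $u$ is poor. Choose the other matchings so that, when $v$ has color $\alpha$ and $u$ is poor, the new links are conflicts and the hard edge is not. If $u$ is rich, the hard edge loads $v$. If $u$ is poor, it cannot carry both $K$ and all the new links.

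For (G2) and (G3), color $u$ so that the hard edge is not a conflict, making $u$ rich if this edge was deleted. Assign the new conflicting links to $u$. Then $u$ has load at most $i+1\le j$, and at most $i$ if another edge was deleted. So $\lambda=0$, unless nothing was deleted and $u$ is poor with load $i+1$. This happens for at most one color of $v$. In that case, if $t\le i$, pass one link to $v$. If $t=i+1$, make $u$ rich; by (G2) for $K$, its load is at most $i+1$. Either way $v$ has load $1$.
\end{proof}

Let $T$ be the gadget at $u$ with three further vertices $y_1,y_2,y_3$, where each $y_s$ is joined to $u$ by one hard edge and $i$ links, and three more links form the triangle $y_1y_2y_3$. It has cost $3$ and size $3i+6$.

\begin{lemma}
$T$ has strength $2$.
\end{lemma}

\begin{proof}
For (G1), choose the matchings so that, when $u$ has color $\alpha$ and all $y_s$ are poor, the links are conflicts and the hard edges are not. If exactly $q$ of the $y_s$ are poor, then $u$ has load at least $3-q+\binom q2\ge2$.

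Now consider $T$, or $T$ minus an edge, with any matchings and any color of $u$. Color each $y_s$ so that its hard edge is not a conflict, making it rich if this edge is missing. Assign to $y_s$ its conflicting links to $u$. Call $y_s$ \emph{full} if it is poor and has load $i$. A vertex that is not full can take one more link, and a full vertex can do so by passing a link to $u$. Let $D$ be the set of conflicts in the triangle.

If at most one vertex is full, or $|D|\le1$, then assigning the links of $D$ to distinct vertices gives $\lambda\le1$. The same holds if $D$ is a path of two links whose middle vertex is not full, since that vertex can take one of them. In all other cases, some full $y_s$ lies on two links of $D$. Make it rich. Its only conflict is now its hard edge, which puts load $1$ on $u$. The third link of the triangle costs $u$ another unit only if it is in $D$ and both its ends are full.

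Thus $\lambda\le2$, with equality only if all three vertices are full and $|D|=3$. This requires all edges to be present. It cannot happen for both colors of $u$, since changing the color of $u$ makes the poor vertices rich.
\end{proof}

A vertex with $i+j+2$ flags gives a critical graph. Indeed, we can direct $i+1$ flags against its poor color and $j+1$ against its rich color. Once an edge is deleted, the loads on its two colors sum to at most $i+j+1$, so one color can be used.

The flag $\Phi(\emptyset)$ has cost $1$ and size $i+2$, and the flag $\Phi(T)$ has cost $2$ and size $4i+6$. For $0\le\ell\le i$, take $\ell$ copies of $\Phi(T)$ and $i+j+2-\ell$ copies of $\Phi(\emptyset)$. Then $b|E|-a|V|=i+j+2+\ell-a=\tau+\ell$, and the order is
\[
n_\ell=1+(i+j+2)(i+2)+\ell(3i+4)\le(i+2)(4i+j+2).
\]
Replacing a flag $K$ by $\Phi(K)$ keeps the cost and adds $b=i+1$ vertices. This proves Proposition~\ref{sharp} for $i<j$.

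\subsection{Examples of $(i,i)$-critical graphs for $i\ge1$}
Here $\lambda$ does not depend on the color of $v$. We now call a gadget a \emph{flag} if the maximum of $\lambda$ over all matchings is $1$, and becomes $0$ once any edge is deleted. A vertex with $i+1$ flags gives a critical graph.

The \emph{basic flag} at $v$ has a vertex $u$ joined to $v$ by one hard edge and $i+1$ links. If the links are conflicts exactly when the hard edge is not, then $\lambda\ge1$. Avoiding a conflict on the hard edge shows that $\lambda\le1$ always, and that $\lambda=0$ once a link is deleted. If the hard edge is deleted, then $u$ has a color with at most $\lfloor(i+1)/2\rfloor\le i$ conflicts. So this is a flag. It has cost $2i+1$ and size $i+2$.

For $0\le t\le i$, a \emph{gadget of type $t$} at $v$ has a vertex $u$ that carries $i-t$ flags and is joined to $v$ by $2t+2$ links. It is also a flag. If each of the two perfect matchings is used on $t+1$ of these links, and each flag loads $u$, then $\lambda\ge1$. For any matchings, the flags put load at most $i-t$ on $u$, and some color of $u$ makes at most $t+1$ of these links conflicts. Deleting an edge lowers one of these two bounds. When all flags at $u$ are basic, the size is at most $i^2+2i+3$ and the cost is
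\[
(2t+2)(i+1)+(i-t)(2i+1)-a=2i+1+t .
\]

Write $\ell\le b-1=i(i+1)$ as $t_1+\dots+t_{i+1}$ with $0\le t_s\le i$. Attach to one vertex such flags of types $t_1,\dots,t_{i+1}$. Then
\[
b|E|-a|V|=(i+1)(2i+1)+\ell-a=\tau+\ell,
\]
and $n_\ell\le1+(i+1)(i^2+2i+3)\le(i+2)^3$. Finally, replace a flag $K$ by the flag of type $0$ built from $K$ and $i-1$ basic flags. This keeps the cost and adds $3+(i-1)(i+2)=b$ vertices. Proposition~\ref{sharp} is proved.

\subsection{Examples for $k$ colors}
The last construction gives the sharpness in Theorem~\ref{many} and the upper bound in Corollary~\ref{choose}.

\begin{prop}\label{tails}
Let $k\ge2$, $i=d_1\le\dots\le d_k$ and $N\ge1$. There is a graph $G$ with $\mad(G)\le2k-\frac2{i+1}+\frac2N$ that is not $(d_1,\dots,d_k)$-colorable. If $d_k=i$, then $G$ is not $i$-defective $k$-choosable.
\end{prop}

\begin{proof}
Start with independent \emph{base} vertices $z_1,\dots,z_{k-1}$ having disjoint lists of size $k$. For each choice $\beta_1,\dots,\beta_{k-1}$ of their colors, add $(k-1)d_k+1$ \emph{tails}, defined as follows.

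A tail has a path $v_1\dots v_N$ and uses new colors $\gamma_1,\dots,\gamma_N$. The vertex $v_1$ is adjacent to all base vertices and has the list $\{\beta_1,\dots,\beta_{k-1},\gamma_1\}$. For $t\ge2$, the vertex $v_t$ is adjacent to $z_1,\dots,z_{k-2}$ and has the list $\{\beta_1,\dots,\beta_{k-2},\gamma_{t-1},\gamma_t\}$. Each $v_t$ also has $i$ private neighbors, except that $v_N$ has $i+1$. These are adjacent to all base vertices and have the list $\{\beta_1,\dots,\beta_{k-1},\gamma_t\}$. To get a cover, match equal colors, complete the matchings, and let $\gamma_t$ be the poor color of $v_t$.

In any coloring, some tail built for the colors of the base has no conflict with the base. In this tail, the private neighbors of $v_t$ have color $\gamma_t$. Then $v_1$ has color $\gamma_1$ and no spare capacity, so $v_2$ has color $\gamma_2$, and so on. Finally $v_N$ has $i+1$ conflicts in its poor color, a contradiction.

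Let $b=i+1$, $a=kb-1$ and $A\subseteq V(G)$. Order the vertices with the base first, then the paths in their natural order, and then the private neighbors. In $a|A|-b|E(G[A])|$, charge each edge to its later end. A vertex $v_t\in A$ contributes at least $a-(k-1)b=i$, and at least $i+b$ if its predecessor on the path lies outside $A$. A private neighbor of $v_t$ in $A$ contributes at least $-1$, and at least $0$ if $v_t\notin A$. So each tail contributes at least $-1$, and contributes a negative amount only if its whole path lies in $A$. Hence $b|E(G[A])|\le a|A|+|A|/N$, which gives the bound on $\mad(G)$.
\end{proof}

\end{document}
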